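# Cut-Matching on Directed Graphs by Doubling Labels

Claude

*Autonomous unpublished manuscript*

**Abstract**

Louis showed that $O(\log^2 n)$ single-commodity max-flow computations suffice either to find a sparse cut in a directed graph or to embed an expander in it with congestion $O(\log^2 n)$. We give a short proof of this theorem, with the congestion improved to $O(\log n)$. Our cut player repeatedly erases half of a set of labels and lets the others double. The analysis uses the max-flow min-cut theorem and one recurrence. It needs no random walk, potential function or concentration inequality.

## 1 Introduction

Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices and $m\le \mathrm{poly}(n)$ arcs. The *expansion* of a cut $(S,\bar S)$ is $|\delta^{out}(S)|/\min\{|S|,|\bar S|\}$, where $\delta^{out}(S)$ is the set of arcs leaving $S$. The Directed Sparsest Cut problem (DSC) asks for a cut of least expansion. Louis [10, Theorem 3.1] gave a randomized algorithm that, given $\alpha$, either finds a cut of expansion at most $\alpha$ or embeds an $\alpha$-expander in $G$ with congestion $O(\log^2 n)$. It makes $O(\log^2 n)$ max-flow computations. We give a simpler proof of this result.

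**The Cut-Matching Game framework:** In the game of Khandekar, Rao and Vazirani [7] (KRV), a CutPlayer names a bisection in each round. A MatchingPlayer uses a max-flow to route a perfect matching across it, or returns a sparse cut. The CutPlayer of KRV, and of Louis, projects the distributions of a random walk onto a random direction and splits at the median. The analysis has four parts:

- an identity for the drop in a quadratic potential;
- an inequality for pairs matched across a median;
- a Gaussian tail bound, applied to all pairs of vertices;
- a proof that mixing implies expansion.

The short expositions we know of [3], [5, Lemma 15.1] follow the same plan.

**Related Work** Leighton and Rao [9] obtained an $O(\log n)$-approximation by embedding the complete graph, using LP duality and region growing. Semidefinite programming gives $O(\sqrt{\log n})$ for undirected [2] and directed [1] graphs. Orecchia et al. [11] obtained ratio $O(\log n)$ within the undirected game, and Sherman [12] obtained $O(\sqrt{\log n/\epsilon})$ from $n^{O(\epsilon)}$ max-flows. Lau, Tung and Wang [8] extended both results to directed graphs using matrix multiplicative weights. Fleischmann, Li and Li [4] extended Louis's game to expander decompositions.

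Other work reduces the number of rounds. Khandekar et al. [6] need $O(\log n)$ rounds, with an exponential-time CutPlayer. Spalding-Jamieson [14] needs $O(\log^2 n/\log\log n)$ rounds in the undirected game. Vaughn [16] needs $O(\log n)$ rounds of a game that discards some mass, analyzed by a trace and a mutual information.

**This work:** Our CutPlayer gives each vertex a distinct label. In each round it erases half of the labels and asks for a matching from the vertices that kept a label to those that lost one. Labels are then copied along the matching. After $\log_2 n$ rounds a single label covers the graph.

To see why this detects a sparse cut $(S,\bar S)$, count the vertices in $\bar S$ whose label came from $S$. Each such copy is doubled or erased with equal probability. So the expected count grows only through matching paths that cross the cut. Yet its expectation must reach $|S||\bar S|/n$ by the last round. Section 4 makes this count for one arc at a time, which gives the embedding and replaces all four parts above.

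The MatchingPlayer and its lemma are those of KRV and Louis. The complete graph as a certificate is from [9], and routing through a random intermediate vertex is from Valiant and Brebner [15]. Fixing one bit per round recalls butterfly routing, and "double or erase" is a familiar device in Monte Carlo simulation. We have not seen this CutPlayer or its analysis elsewhere.

Our certificate differs in form from Louis's. He lists a sparse graph, and with high probability it expands. We use the complete graph and give its routing by a rule, and with high probability the rule has low congestion. We do not show that the matchings played form an expander. His theorem does not ask for this, but some applications of the game do. For those, Appendix A condenses the older argument. The rest of the paper does not use it.

## 2 Review of the Cut-Matching Game framework

**Certifying expansion.** A weighted digraph $H$ on $V$ is an *$\alpha$-expander* if every set $S$ has outgoing weight at least $\alpha\min\{|S|,|\bar S|\}$. An *embedding* of $H$ in $G$ sends, for each arc $(u,v)$ of $H$, its weight along walks from $u$ to $v$ in $G$. The *congestion* is the largest total flow on an arc of $G$. An embedded $\alpha$-expander with congestion $\rho$ shows that every cut of $G$ has expansion at least $\alpha/\rho$.

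We embed $K_\alpha$, the complete digraph on $V$ with weight $2\alpha/n$ on each arc. It is an $\alpha$-expander because $|S||\bar S|\ge\frac n2\min\{|S|,|\bar S|\}$.

**Slots.** We assume $0<\alpha<m/n$. If $\alpha\ge m/n$, a vertex of least out-degree is a cut of expansion at most $\alpha$, and we return it. Let $N=2^d$ be the least power of two with $N\ge n\lceil\alpha\rceil$. Then $N=O(m+n)$ and $d=O(\log n)$. Put
$$q=\lfloor N/n\rfloor\ge\lceil\alpha\rceil,\qquad c=\lceil 2q/\alpha\rceil\le 3q/\alpha .$$

Call the strings in $\{0,1\}^d$ *slots*, and place them evenly on the vertices. Each vertex holds between $q$ and $2q$ slots. A walk between two slots means a walk between their vertices, possibly of length zero. Slots serve only to avoid rounding: when $n$ is a power of two and $\alpha\le1$, they are just the vertices.

**The players.** The CutPlayer names a set $A$ of $N/2$ slots. The MatchingPlayer returns either a cut of expansion less than $\alpha$ or a *linkage*. A linkage is a family of $N/2$ paths that matches $A$ bijectively to the remaining slots $\bar A$ and uses each arc at most $c$ times.

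The MatchingPlayer is deterministic. If its max-flow routine is randomized, we fix the random bits in advance.

## 3 The Algorithm

A *play* is determined by one slot $r=r_1\cdots r_d$, called its *root*.

> **Play**$(G,r)$
>
> 1. Give each slot $x$ the label $\ell(x)=x$.
> 2. For $j=1,\dots,d$:
>    - (a) Let $A$ be the set of slots whose label begins with $r_1\cdots r_j$.
>    - (b) Call MatchingPlayer$(G,A)$. If it returns a cut, return that cut.
>    - (c) For each path of the linkage, from $x\in A$ to $y\in\bar A$, set $\ell(y):=\ell(x)$.

Figure 1: CutPlayer

> **MatchingPlayer**$(G,A)$
>
> 1. Give each arc of $G$ capacity $c$, and add a source $s$ and a sink $t$.
> 2. For each $v\in V$, add arcs $(s,v)$ and $(v,t)$. Their capacities are the numbers of slots at $v$ in $A$ and in $\bar A$, respectively.
> 3. Compute an integral maximum flow. If its value is $N/2$, decompose it into unit paths, discard cycles, and return the paths.
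> 4. Otherwise return the set $S\subseteq V$ on the source side of a minimum cut.

Figure 2: MatchingPlayer

With each slot $y$ we associate a walk from $\ell(y)$ to $y$. Initially it has length zero. When $y$ takes the label of $x$, its walk becomes the walk of $x$ followed by the linkage path from $x$ to $y$. We will see that a completed play ends with a walk from $r$ to every slot.

Let $G^{rev}$ be $G$ with all arcs reversed. Call $r$ *good* if neither Play$(G,r)$ nor Play$(G^{rev},r)$ returns a cut. A good root gives walks in $G$ from $r$ to every slot and from every slot to $r$. We route $K_\alpha$ by the following rule.

> **Routing rule.** For an arc $(u,v)$, choose a good root $r$, a slot $x$ at $u$ and a slot $y$ at $v$, uniformly and independently. Follow the walk from $x$ to $r$ and then the walk from $r$ to $y$. Split the weight $2\alpha/n$ according to this distribution.

> 1. Choose $k$ roots uniformly and independently.
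> 2. For each chosen root $r$, run Play$(G,r)$ and Play$(G^{rev},r)$.
> 3. If a play on $G$ returns $S$, output $S$. If a play on $G^{rev}$ returns $S$, output $\bar S$.
> 4. If no cut is returned, *accept*, with $K_\alpha$ and the routing rule as the certificate.

Figure 3: The algorithm

**Theorem 3.1.** *Given a directed graph $G$, a number $\alpha>0$ and an integer $k\ge1$, the algorithm*

– *either outputs a cut of expansion at most $\alpha$,*

– *or certifies that every cut has expansion at least $\alpha/(24d)=\Omega(\alpha/\log n)$, by embedding the $\alpha$-expander $K_\alpha$ in $G$ with congestion at most $24d=O(\log n)$.*

*The probability that it accepts with an invalid certificate is at most $2^{-k}$. It makes at most $2kd$ single-commodity max-flow computations and takes $\tilde O(k(m+n))$ further time. In particular, $O(\log^2 n)$ max-flows give error probability $n^{-C}$ for any fixed $C$.*

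**Corollary 3.2.** *DSC has a randomized $O(\log n)$-approximation algorithm that uses polylogarithmically many single-commodity max-flows and near-linear further time.*

## 4 Analysis

### 4.1 Analysis of the CutPlayer

The first $j$ rounds of a play depend only on the prefix $p=r_1\cdots r_j$. If they return no cut, let $B_p$ be the family of the $N$ walks held by the slots after these rounds. Otherwise let $B_p$ be empty. We need three lemmas.

**Lemma 4.1.** *After round $j$, the labels in use are the strings beginning with $r_1\cdots r_j$, and each lies on exactly $2^j$ slots. Every set $A$ named by the CutPlayer has size $N/2$.*

**Lemma 4.2.** *The walks of all the families $B_r$, $r\in\{0,1\}^d$, together traverse each arc at most $cdN$ times.*

**Lemma 4.3.** *If at least half of the roots are good, the routing rule embeds $K_\alpha$ in $G$ with congestion at most $24d$.*

These lemmas give the theorem. Any cut that is output has expansion at most $\alpha$, by Lemma 4.4 below. Here we use that the arcs leaving $S$ in $G^{rev}$ correspond to the arcs leaving $\bar S$ in $G$. If at least half of the roots are good, the certificate is valid by Lemma 4.3. If fewer are good, the algorithm accepts only when all $k$ chosen roots are good, which has probability at most $2^{-k}$.

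There are $2k$ plays of at most $d$ rounds each. A round needs one max-flow and the endpoints of its paths. As in KRV, dynamic trees [13] find these endpoints in $O((m+N)\log n)$ time. The walks themselves need not be stored.

*Proof of Lemma 4.1.* The first claim holds for $j=0$. Suppose it holds after round $j-1$. Then $2^{d-j}$ of the labels in use begin with $r_1\cdots r_j$, each on $2^{j-1}$ slots, so $|A|=N/2$. Round $j$ copies the label of each slot of $A$ once and overwrites all other labels. □

In particular, after round $d$ every slot has label $r$, so it holds a walk from $r$.

*Proof of Lemma 4.2.* Fix an arc $e$. Let $L_j$ be the number of times $e$ is traversed by the walks of all families $B_p$ with $|p|=j$. Then $L_0=0$.

Consider a walk in $B_p$ with $|p|=j-1$. Its label begins with $pb$ for exactly one bit $b$. The walk is erased in the play that continues with the other bit. In $B_{pb}$, if that family is nonempty, it appears twice: once unchanged and once extended by a linkage path. Every walk at level $j$ arises in this way.

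The extensions come from at most $2^j$ linkages, one for each prefix of length $j$, and each linkage uses $e$ at most $c$ times. Hence
$$L_j\le 2L_{j-1}+2^jc .$$
So $L_j/2^j$ grows by at most $c$ per round, and $L_d\le cd\,2^d$. □

*Proof of Lemma 4.3.* Fix a good root $r$ and a slot $y$ at a vertex $v$. The walk from $r$ to $y$ is used only by the fewer than $n$ arcs $(u,v)$ of $K_\alpha$. Each of them chooses $r$ with probability at most $2/N$, and $y$ with probability at most $1/q$. The flow on this walk is therefore at most
$$n\cdot\frac{2\alpha}{n}\cdot\frac2N\cdot\frac1q=\frac{4\alpha}{qN}.$$
The same bound holds for each walk from a slot to $r$. Applying Lemma 4.2 to $G$ and to $G^{rev}$, the flow on any arc is at most
$$2\cdot cdN\cdot\frac{4\alpha}{qN}=\frac{8\alpha c}{q}\,d\le 24d. \qquad\square$$

### 4.2 Analysis of the MatchingPlayer

**Lemma 4.4.** *The MatchingPlayer returns a linkage or a cut of expansion less than $\alpha$.*

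*Proof.* An integral flow of value $N/2$ saturates all arcs at $s$ and $t$, so its paths form a linkage.

Suppose the maximum flow is smaller. For $X\subseteq V$, let $a(X)$ and $b(X)$ count the slots of $A$ and of $\bar A$ on $X$. The minimum cut satisfies
$$a(\bar S)+b(S)+c\,|\delta^{out}(S)|<N/2=a(V)=b(V).$$
Therefore
$$c\,|\delta^{out}(S)|<\min\{a(S),\,b(\bar S)\}\le 2q\min\{|S|,|\bar S|\}.$$
Thus $S$ and $\bar S$ are nonempty, and the expansion is less than $2q/c\le\alpha$. □

This completes the proof of Theorem 3.1.

*Proof of Corollary 3.2.* If $G$ is not strongly connected, a cut of expansion zero can be found in linear time. Otherwise every cut has expansion at least $2/n$. The algorithm then accepts every $\alpha\le1/n$ and returns a cut for every $\alpha\ge m/n$.

Binary search over powers of two, with $k=\Theta(\log n)$, finds an accepted $\alpha$ together with a cut of expansion at most $2\alpha$. With high probability the optimum is $\Omega(\alpha/\log n)$. □

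## 5 Conclusions

The certificate can be used or checked directly. When at least half of the roots are good, a route for any pair $(u,v)$ can be sampled with an expected $O(\log n)$ max-flows, by drawing roots until one is good. Running all roots takes one max-flow per prefix and direction, fewer than $4N$ in total. This deterministically finds a cut or lists the whole embedding.

If every cut has expansion at least $\alpha$, then every root is good by Lemma 4.4. So Section 4 also proves the $O(\log n)$ flow-cut gap of Leighton and Rao for uniform demands in directed graphs.

We leave open whether the matchings from $O(\log n)$ independent plays already form an expander.

## A Appendix

This appendix is for applications that need a listed union of matchings. The argument is that of KRV [7] and Louis [10], in condensed form.

**Lemma A.1.** *With $T=O(\log^2 n)$, one can use $2T$ calls to the MatchingPlayer to find either a cut of expansion less than $\alpha$ or permutations $\pi_1,\dots,\pi_T$ of the slots, each routed with congestion $2c$. With high probability, in the second case every set $X$ of slots is left by at least $\frac12\min\{|X|,N-|X|\}$ of the arcs $(i,\pi_t(i))$.*

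Giving these arcs weight $2\alpha/q$ yields an $\alpha$-expander on $V$, embedded with congestion at most $12T$.

*Proof.* For a permutation $\pi$, let $(W_\pi z)_i=(z_i+z_{\pi(i)})/2$. Let $P$ be the product of these matrices for the rounds so far, with the latest on the left. Let $x_i$ be row $i$ of $P-J/N$, where $J$ is the all-ones matrix, and put $\Phi=\sum_i\|x_i\|^2$. Initially $\Phi=N-1$.

In each round, draw $g\in\{\pm1\}^N$ uniformly and compute $u_i=\langle x_i,g\rangle$ by applying the stored matrices to $g$. Let $A$ hold the $N/2$ smallest values. Linkages for $A$ and for $\bar A$ form a permutation $\pi$ that exchanges the two halves. If a cut is returned, we imagine the game continuing with any such permutation.

The new potential $\Phi'$ satisfies $\Phi-\Phi'=\frac14\sum_i\|x_i-x_{\pi(i)}\|^2$. Let $\mu$ be a median of $u$. Since $\mu$ lies between $u_i$ and $u_{\pi(i)}$, and $\sum_iu_i=0$,
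$$\sum_i(u_i-u_{\pi(i)})^2\ge2\sum_i(u_i-\mu)^2\ge2\sum_iu_i^2 .$$

Let $\kappa=2\ln(2N^3)$. Hoeffding's inequality gives $\Pr[\langle z,g\rangle^2>\kappa\|z\|^2]\le2e^{-\kappa/2}$ for every vector $z$. So, except with probability $1/(2N)$, all pairs satisfy $(u_i-u_j)^2\le\kappa\|x_i-x_j\|^2$, and then $\sum_iu_i^2\le2\kappa(\Phi-\Phi')$. In all cases $\sum_iu_i^2\le N\Phi$. Hence
$$\Phi=\mathbf E\sum_iu_i^2\le2\kappa\,\mathbf E[\Phi-\Phi']+\Phi/2 ,$$
that is, $\mathbf E\,\Phi'\le(1-\frac1{4\kappa})\Phi$. By Markov's inequality, $\Phi\le1/16$ with high probability after $T=O(\log^2n)$ rounds.

Assume this, and let $|X|\le N/2$. Then
$$\mathbf 1_X^TP\,\mathbf 1_X\le|X|^2/N+\sqrt\Phi\,|X|\le\tfrac34|X|.$$
For $z\in[0,1]^N$, applying $W_\pi$ lowers $\sum_{i\in X}z_i$ by at most $\frac12|X\setminus\pi(X)|$. This is half the number of arcs of $\pi$ leaving $X$. Starting from $z=\mathbf 1_X$, the sum drops by at least $|X|/4$, so at least $|X|/2$ arcs leave $X$. A permutation has as many arcs entering $X$ as leaving it, which covers the larger sets. □
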